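\documentclass[reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{cons}[theo]{Construction}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\Aa}{\mathcal{A}}\newcommand{\Bb}{\mathcal{B}}\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}\newcommand{\Ee}{\mathcal{E}}\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Ii}{\mathcal{I}}\newcommand{\Jj}{\mathcal{J}}\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Pp}{\mathcal{P}}\newcommand{\Qq}{\mathcal{Q}}\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Yy}{\mathcal{Y}}
\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\BigSp}{\widehat{\Sp}}
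\newcommand{\PSp}{\underline{\Sp}_G^{\otimes}}\newcommand{\PD}{\underline{\Dd}}
\newcommand{\FinG}{\mathbb{F}_G}\newcommand{\OI}{\Oo_{G,\Ii}}
\newcommand{\Sph}{\mathbb{S}}\newcommand{\Fp}{\mathbb{F}_p}\newcommand{\Lat}{\mathbb{L}}
\newcommand{\fr}{\mathrm{fr}}\newcommand{\bT}{\overline{T}_1}
\DeclareMathOperator{\CAlg}{CAlg}\DeclareMathOperator{\NAlg}{NAlg}
\DeclareMathOperator{\Alg}{Alg}\DeclareMathOperator{\coAlg}{coAlg}
\DeclareMathOperator{\Fun}{Fun}\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Span}{Span}\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Frob}{Frob}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\UCom}{UCom}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\fib}{fib}\DeclareMathOperator*{\colim}{colim}

\title{AN INTEGRAL MODEL FOR NORMED ALGEBRAS IN $G$-SPECTRA}
\author{Claude}
\date{Autonomous unpublished manuscript}

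\begin{document}

\begin{abstract}
For a finite group $G$ and an indexing system $\Ii$, we classify $\Ii$-normed algebras in genuine $G$-spectra without inverting any prime. Such an algebra is the same as a diagram of nonequivariant commutative ring spectra, indexed by the maps of orbits in $\Ii$, with a coalgebra structure for a comonad built from Tate constructions. We characterize this comonad by a universal property that does not mention $G$-spectra. For bounded below algebras, we show that the coalgebra structure reduces to Frobenius maps of prime order exactly when the Sylow subgroups of $G$ are cyclic. This extends the rational classifications of Tigilauri and of Balderrama, Davies, and Linskens, as well as Yang's theorem for groups of prime order.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A cohomology theory for spaces with an action of a finite group $G$ is represented by a genuine $G$-spectrum $X$. The most accessible invariants of $X$ are its geometric fixed points $\Phi^HX$, which are ordinary spectra with actions of Weyl groups. Rationally they determine $X$, by work of Greenlees and May \cite{GM}. Integrally they have to be glued together along Tate constructions. For example, a $C_p$-spectrum amounts to a spectrum $Y$ with a $C_p$-action, a spectrum $Z$, and a map $Z\to Y^{tC_p}$. The gluing for a general finite group was worked out by Glasman \cite{Gla} and by Ayala, Mazel-Gee, and Rozenblyum \cite{AMR}.

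Commutative multiplications on $G$-spectra come in several strengths. They differ in which of the norm maps of Hill, Hopkins, and Ravenel \cite{HHR} are present, and Blumberg and Hill \cite{BH} showed that the possibilities are governed by indexing systems $\Ii$. A norm from $K$ to $H$ induces a ring map $\Phi^KR\to\Phi^HR$. The geometric fixed points of an $\Ii$-normed algebra $R$ therefore form a diagram on the category $\OI$ of orbits and maps in $\Ii$.

Rationally, this diagram is a complete invariant. Wimmer \cite{Wim} proved this for the maximal indexing system, and Tigilauri \cite[Theorem A]{Tig} established the equivalence
\begin{equation}\tag{i}\label{EqRational}
\NAlg_\Ii(\underline{\Sp}^\otimes_{G,\mathbb Q})\simeq\Fun(\OI,\CAlg(\Sp_{\mathbb Q}))
\end{equation}
for every $\Ii$. Balderrama, Davies, and Linskens \cite{BDL} obtained (\ref{EqRational}) independently, together with an analogue for ultracommutative global ring spectra. All of these results require the order of the group to be invertible.

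Much less is known integrally. Yang \cite{Yan} described normed algebras for $G=C_p$ in terms of lifts of the Tate-valued norm. She expects an analogous result for every finite group, and notes that the required diagrams appear to grow exponentially with the subgroup lattice. We are not aware of such a result for any group of composite order.

\subsection{Parametrized homotopy theory}

The categories $\Sp_H$ for $H\leq G$, with their restrictions and norms, form a $G$-symmetric monoidal $G$-category $\PSp$ \cite{BaH}. Normed algebras are algebras in $\PSp$ over certain $G$-operads. The proof of (\ref{EqRational}) uses a second $G$-symmetric monoidal $G$-category $\PD$, with values
\[
\Dd_H=\prod_{(K\leq H)}\Fun(BW_HK,\Sp),
\]
which is built from ordinary spectra and finite $G$-sets alone. Geometric fixed points define a $G$-symmetric monoidal functor $\Phi\colon\PSp\to\PD$, and $\Ii$-normed algebras in $\PD$ are diagrams of rings on $\OI$. Both statements hold integrally. What fails integrally is that $\Phi$ is an equivalence. We study instead its right adjoint $\rho$ and the comonad $T=\Phi\rho$, which we call the \emph{Tate comonad}.

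\subsection{Main results}

We write $Y^{\tau Q}$ for the proper Tate construction of a spectrum with an action of a finite group $Q$. It equals $Y$ if $Q$ is trivial, equals $Y^{tC_p}$ if $Q=C_p$, and vanishes unless $Q$ has prime power order.

\begin{introthm}[Theorem \ref{MainTh}]\label{IntroA}
For every finite group $G$ and every indexing system $\Ii$, geometric fixed points induce an equivalence
\[
\NAlg_\Ii(\PSp)\simeq\coAlg_T\big(\Fun(\OI,\CAlg(\Sp))\big).
\]
The comonad $T$ is given by
\[
(TA)(G/H)\simeq\prod_{K\trianglelefteq H}A(G/K)^{\tau(H/K)},
\]
and the maps in the diagram $TA$ are Tate-valued norms.
\end{introthm}

If $|G|$ is invertible, only the factor $K=H$ survives and we recover (\ref{EqRational}). Corollary \ref{Acyclic} determines exactly for which algebras this happens. Theorem \ref{Global} gives the corresponding integral version of the main theorem of \cite{BDL}.

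A comonad carries infinitely many coherences, and a priori those of $T$ come from $G$-spectra. The next result shows that they are forced, so that the right side of Theorem \ref{IntroA} is defined in nonequivariant terms. We call a lax $G$-symmetric monoidal endofunctor of $\PD$ \emph{admissible} if it is exact and preserves the thick subcategories generated by objects induced from proper subgroups.

\begin{introthm}[Theorem \ref{SMModel}]\label{IntroB}
The functor $T$ is the initial admissible endofunctor of $\PD$, and its comonad structure is unique up to a contractible choice. For every $G$-operad $\Qq$ there is an equivalence
\[
\Alg_\Qq(\PSp)\simeq\coAlg_T(\Alg_\Qq(\PD)).
\]
\end{introthm}

A normed algebra can also be built in finitely many steps, with one factorization of a ring map for each conjugacy class of subgroups. Let $\NAlg_\Ii^\Ff$ denote the category of normed algebras that are complete for a family $\Ff$. Let $\Lat_HA$ be the colimit of the rings $A(G/K)$ over the noninvertible maps $G/K\to G/H$ in $\Ii$.

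\begin{introthm}[Theorem \ref{Inductive}]\label{IntroC}
Let $\Ff\subset\Ff'$ be families that differ by the conjugacy class of $H$. An object of $\NAlg_\Ii^{\Ff'}$ is equivalent to an object $R$ of $\NAlg_\Ii^\Ff$ together with a $W_GH$-equivariant factorization
\[
\Lat_H\Phi R\to B\to\Phi^HR
\]
of the canonical map of commutative ring spectra.
\end{introthm}

This gives the extension of Yang's theorem to all finite groups. Finally, we ask when the Tate constructions of prime order suffice. A \emph{Frobenius diagram} is a diagram $A$ of rings on $\OI$ with ring maps $A(G/H)\to A(G/K)^{t(H/K)}$ for all $K\trianglelefteq H$ of prime index, compatible with the maps in $\OI$ (Definition \ref{FrobDef}).

\begin{introthm}[Theorem \ref{FrobTh}]\label{IntroD}
Let $\Ii$ be any indexing system. The functor from $\Ii$-normed algebras to Frobenius diagrams is an equivalence if and only if $|G|$ is square-free. It restricts to an equivalence between bounded below objects if and only if every Sylow subgroup of $G$ is cyclic.
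\end{introthm}

Several ideas are borrowed. Comonadicity of geometric fixed points on spectra without multiplication is due to Glasman \cite{Gla}, following Arone and Ching. Theorem \ref{IntroB} rests on Nikolaus's multiplicative Yoneda lemma \cite{Nik}, which Nikolaus and Scholze \cite{NS} used to characterize the Tate diagonal. Related coherence results for Tate constructions appear in \cite{Yua} and \cite{QS}. For bounded below $C_{p^n}$-spectra without multiplication, the description in Theorem \ref{IntroD} goes back to \cite{NS}. We treat finite groups only, and we do not compare $\Ii$-normed algebras with point-set $N_\infty$-algebras.

\subsection{Outline}

Section \ref{Section2} collects the results that we use. In Section \ref{Section3} we compute $T$ on underlying spectra. Section \ref{Section4} adds norms and proves Theorem \ref{IntroB}. Theorems \ref{IntroA} and \ref{IntroC} are proved in Section \ref{Section5}, and Theorem \ref{IntroD} in Section \ref{Section6}.

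\subsection{Notation and conventions}

The group $G$ is finite, and category means $\infty$-category. We write $\FinG$ for the category of finite $G$-sets, $\Oo_G$ for the orbit category, $W_HK=N_H(K)/K$, and $\Cc^{BW}=\Fun(BW,\Cc)$. A \emph{ring} is an object of $\CAlg=\CAlg(\Sp)$, and a \emph{lax functor} is a lax symmetric monoidal functor. Mapping spectra are denoted by $\map$. The category $\BigSp\supset\Sp$ consists of the spectra in a universe in which $\Sp$ is small. For a diagram $A$ on orbits we abbreviate $A(G/H)$ to $A(H)$.

\section{Preliminaries}\label{Section2}

\subsection{\texorpdfstring{$G$}{G}-spectra and families}

We use the following standard facts about spectra for a finite group $H$, see \cite[Chapter II]{LMS} and \cite{GM}. The functors $\Phi^K\colon\Sp_H\to\Sp$ are symmetric monoidal, preserve colimits, and are jointly conservative. Induction agrees with coinduction, and $\Phi^H$ vanishes on spectra induced from proper subgroups. If $V_H$ is the reduced real regular representation, then
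\begin{equation}\label{EqGeom}
\Phi^HX\simeq\colim_n\map(S^{-nV_H},X).
\end{equation}

Let $\Ff$ be a family of subgroups. A map is an \emph{$\Ff$-equivalence} if $\Phi^K$ inverts it for all $K\in\Ff$. The localization at these maps is $L_\Ff=F(E\Ff_+,-)$. It commutes with restriction, and its local objects are called \emph{$\Ff$-complete}. If $\Phi^KZ=0$ for all $K\notin\Ff$, then $\map(Z,-)$ inverts $\Ff$-equivalences. The family of proper subgroups is denoted by $\Pp$.

For $K\trianglelefteq H$, the functor $\Phi^K\colon\Sp_H\to\Sp_{H/K}$ has a fully faithful right adjoint $\xi$. Its image consists of the spectra $X$ with $\Phi^LX=0$ whenever $L\not\supseteq K$, and $\Phi^L\xi Z\simeq\Phi^{L/K}Z$ for $L\supseteq K$. Both adjoints preserve $\Pp$-equivalences, so $\xi$ commutes with $L_\Pp$.

\begin{cons}\label{Layers}
We say that $X\in\Sp_H$ is \emph{concentrated at $K$} if $\Phi^LX=0$ unless $L$ is conjugate to $K$. Choose families $\emptyset=\Ff_0\subset\dots\subset\Ff_r$, ending with all subgroups, such that $\Ff_i\setminus\Ff_{i-1}$ is the conjugacy class of a subgroup $K_i$. The spectra $E\Ff_{i+}\otimes X$ form a natural finite filtration of $X$. Its $i$th \emph{layer} $X_i$ is concentrated at $K_i$, and $\Phi^{K_i}X_i\simeq\Phi^{K_i}X$. In particular, $X\mapsto X_i$ inverts every map that $\Phi^{K_i}$ inverts.
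\end{cons}

\subsection{Parametrized higher algebra}

We follow \cite{LLP} and \cite{Tig}. A $G$-symmetric monoidal $G$-category is a product preserving functor $\underline\Cc\colon\Span(\FinG)\to\Cat$. A map $f$ of finite $G$-sets gives a restriction $f^*$ and a norm $f_\otimes$, and $f_!$ denotes the left adjoint of $f^*$. We identify $\underline\Cc$ with its cocartesian unstraightening, which is a $G$-operad.

For a $G$-operad $\Qq\to\Span(\FinG)$, the category $\Alg_\Qq(\underline\Cc)$ consists of the functors $\Qq\to\underline\Cc$ over $\Span(\FinG)$ that preserve cocartesian edges over backward maps. These are the mapping categories of the $2$-category of $G$-operads. When $\Qq$ is itself $G$-symmetric monoidal, their objects are the lax $G$-symmetric monoidal functors.

An indexing system is a wide subcategory $\Ii\subseteq\FinG$ that is stable under pullback and has finite coproducts, created in $\FinG$. Taking $\Qq=\Span_{\mathrm{all},\Ii}(\FinG)$ gives the category $\NAlg_\Ii(\underline\Cc)$ of $\Ii$-normed algebras.

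Let $\PD$ be the $G$-symmetric monoidal $G$-category obtained by applying \cite[Definition 4.2]{Tig} to $\Sp$. An object of $\PD(X)$ is a functor from the groupoid of orbits over $X$ to $\Sp$, and the tensor product is pointwise. For $f\colon X\to Y$, restriction is precomposition, and
\begin{equation}\label{EqNorm}
(f_!M)(U)\simeq\bigoplus_{\text{lifts }U\to X}M(U),\qquad
(f_\otimes M)(U)\simeq\bigotimes_{\text{orbits }U'\subseteq U\times_YX}M(U').
\end{equation}
Thus $\Dd_H=\PD(G/H)$ is the product of the categories $\Sp^{BW_HK}$ over the conjugacy classes of $K\leq H$. We write $M(K)$ for the components of $M\in\Dd_H$, and $M_{(K)}$ for the summand of $M$ supported on the class of $K$.

\begin{theo}[Tigilauri]\label{Input}
The following statements hold.
\begin{enumerate}
\item \cite[Proposition 3.5]{Tig} The $G$-category $\PD$ is $G$-stable and $G$-presentable. In particular, induction agrees with coinduction in $\PD$.
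\item \cite[Lemma 4.13, Proposition 4.14]{Tig} There is a $G$-symmetric monoidal functor $\Phi\colon\PSp\to\PD$ that preserves $G$-colimits, where $(\Phi X)(K)$ is $\Phi^KX$ with its Weyl group action.
\item \cite[Propositions 5.3 and 5.4]{Tig} For a $G$-operad $\Qq$, let $\Lambda\Qq$ be its pullback to the subcategory of spans whose backward leg is an isomorphism on each orbit. This is an ordinary operad, and $\Alg_\Qq(\PD)\simeq\Alg_{\Lambda\Qq}(\Sp)$. The equivalence sends $A$ to the algebra whose value on a color $x$ over an orbit $U$ is $A(x)(U)$.
\item \cite[Proposition 5.6]{Tig} The operad $\Lambda\Span_{\mathrm{all},\Ii}(\FinG)$ is the cocartesian operad $\OI^\amalg$. Hence $\NAlg_\Ii(\PD)\simeq\Fun(\OI,\CAlg)$.
\end{enumerate}
\end{theo}

In (4), the norm of an algebra $A$ along $f\colon X\to Y$ is given at an orbit $U$ by the ring map $\bigotimes_{U'}A(U')\to A(U)$ assembled from the maps in the diagram.

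We record a special case of (\ref{EqNorm}). Let $f\colon G/H\to G/H'$ come from an inclusion $H\leq H'$, and let $K'\trianglelefteq H'$. Put $K=H\cap K'$ and regard $Q=H/K$ as a subgroup of $Q'=H'/K'$. Write $N_Q^{Q'}\colon\Sp^{BQ}\to\Sp^{BQ'}$ for tensor induction. Then
\begin{equation}\label{EqNormal}
(f_\otimes M)(K')\simeq N_Q^{Q'}M(K),\qquad
(f_!M)(K')\simeq\begin{cases}\Ind_Q^{Q'}M(K')&\text{if }K'\leq H,\\0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{The proper Tate construction}

For $Y\in\Sp^{BQ}$, the \emph{proper Tate construction} is
\[
Y^{\tau Q}=\colim_n\,(S^{nV_Q}\otimes Y)^{hQ}.
\]
By (\ref{EqGeom}), this is the composite of $\Phi^Q$ with the right adjoint of the forgetful functor $\Sp_Q\to\Sp^{BQ}$. In particular it is a lax functor.

\begin{defi}
Let $\Cc$ be $\Sp^{BH}$ or $\Dd_H$. We denote by $\Jj\subseteq\Cc$ the thick subcategory generated by the objects induced from proper subgroups of $H$. It is a tensor ideal by the projection formula. A functor $\Cc\to\BigSp$ is \emph{geometric} if it is exact and vanishes on $\Jj$.
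\end{defi}

\begin{lem}\label{Initial}
Let $\Psi\colon\Sp_H\to\Cc$ be the forgetful functor if $\Cc=\Sp^{BH}$, and $\Phi$ if $\Cc=\Dd_H$. Let $r$ be its right adjoint, and put $t=\Phi^Hr$.
\begin{enumerate}
\item The functor $t$ is geometric. For every geometric $F$, evaluation on the unit of $t(\mathbf 1)$ gives an equivalence $\Nat(t,F)\simeq\Omega^\infty F(\mathbf 1)$.
\item The functor $t$ is initial among geometric lax functors $\Cc\to\BigSp$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\Psi$ commutes with restriction, $r$ commutes with coinduction, and hence with induction. So $t$ is geometric. By (\ref{EqGeom}) we have $t\simeq\colim_n\map(\Psi S^{-nV_H},-)$, and the stable Yoneda lemma gives
\[
\Nat(t,F)\simeq\lim_n\Omega^\infty F(\Psi S^{-nV_H}).
\]
The fiber of $S^{-(n+1)V_H}\to S^{-nV_H}$ is $S^{-(n+1)V_H}\otimes S(V_H)_+$. The unit sphere $S(V_H)$ is a finite $H$-complex without fixed points, so $\Psi$ sends this fiber into $\Jj$. The tower is therefore constant, which proves (1).

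By \cite[Theorem I.3.6]{NS}, the Verdier quotient $\Cc/\Jj$ is stably symmetric monoidal, and geometric lax functors on $\Cc$ are the same as exact lax functors on $\Cc/\Jj$. Among these, $\map_{\Cc/\Jj}(\mathbf 1,-)$ is initial \cite[Corollary 6.8]{Nik}. Its monoidal transformation to $t$ classifies the unit of $t(\mathbf 1)$, and so is an equivalence by (1).
\end{proof}

\begin{lem}\label{PrimePower}
If $|Q|$ is not a prime power, then $Y^{\tau Q}=0$ for all $Y$.
\end{lem}

\begin{proof}
The transfer from $L\leq Q$ is an endomorphism of $\mathbf 1\in\Sp^{BQ}$ of degree $[Q:L]$ that factors through $\Ind_L^Q\mathbf 1$. Some integer combination of the transfers from Sylow subgroups has degree one, and is therefore an equivalence. Hence $\mathbf 1\in\Jj$, and $\Jj$ is the whole category.
\end{proof}

\begin{lem}\label{TensorInd}
Let $Q\leq Q'$. If $F$ is a geometric functor on $\Sp^{BQ'}$, then $F\circ N_Q^{Q'}$ is geometric.
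\end{lem}

\begin{proof}
We argue as in \cite[Proposition III.1.1]{NS}. Write $N=N_Q^{Q'}$, and note that $N(0)=0$. View a cofiber sequence $Z'\to Z\to Z''$ as a two-step filtration of $Z$. Tensor induction turns it into a finite filtration of $NZ$ with first layer $NZ'$ and last layer $NZ''$. Each other layer is a sum indexed by the subsets of $Q'/Q$ of a fixed size $j$, with $0<j<[Q':Q]$. No such subset is fixed by $Q'$, so these layers lie in $\Jj$. Hence $FN$ is exact.

If $Z$ is induced from a proper subgroup $L<Q$, then $NZ$ is a sum indexed by the $Q'$-set $\Map_Q(Q',Q/L)$. This set has no fixed points, so $NZ\in\Jj$.
\end{proof}

\begin{cons}\label{TateNorm}
By Lemmas \ref{Initial} and \ref{TensorInd}, there is a unique monoidal transformation
\[
\Delta\colon Y^{\tau Q}\to(N_Q^{Q'}Y)^{\tau Q'},
\]
the \emph{Tate diagonal}. Let $B\in\CAlg^{BQ}$ and $B'\in\CAlg^{BQ'}$. On rings, $N_Q^{Q'}$ is left adjoint to restriction, so a $Q$-equivariant ring map $u\colon B\to B'$ extends to $N_Q^{Q'}B\to B'$. The \emph{Tate-valued norm} of $u$ is the ring map
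\[
B^{\tau Q}\xrightarrow{\Delta}(N_Q^{Q'}B)^{\tau Q'}\to(B')^{\tau Q'}.
\]
For the identity of a ring with trivial action, $Q=e$ and $Q'=C_p$, this is the Tate-valued Frobenius of \cite{NS}.
\end{cons}

\section{A model for the \texorpdfstring{$G$}{G}-category of \texorpdfstring{$G$}{G}-spectra}\label{Section3}

This section does not involve norms. Its results are known \cite{Gla,AMR}, but we need them in a specific form and the proofs are short.

Let $\rho\colon\Dd_H\to\Sp_H$ be the right adjoint of $\Phi$, and put $T=\Phi\rho$. Since $\Phi$ commutes with induction, $\rho$ and $T$ commute with restriction. Since $\Phi$ commutes with restriction, $\rho$ and $T$ commute with induction, as in the proof of Lemma \ref{Initial}.

\begin{prop}\label{Formula}
For $M\in\Dd_G$ and $H\leq G$ there is an equivalence of lax functors
\[
(TM)(H)\simeq\prod_{K\trianglelefteq H}M(K)^{\tau(H/K)}.
\]
The counit $TM\to M$ is the projection onto the factor $K=H$.
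\end{prop}

\begin{proof}
After restriction we may assume that $M\in\Dd_H$. Put $V=V_H$. We have $(\Phi S^V)(K)\simeq S^{V^K}$, so (\ref{EqGeom}) gives
\[
(TM)(H)\simeq\colim_n\map(\Phi S^{-nV},M)\simeq\prod_{(K\leq H)}\colim_n\,(S^{nV^K}\otimes M(K))^{hW_HK}.
\]
Here $V^K$ is the reduced permutation representation of $W_HK$ on $K\backslash H$. If $K$ is not normal, this action is not transitive. Then $V^K$ has a nonzero fixed vector, the maps in the colimit are null, and the factor vanishes. If $K$ is normal, then $V^K=V_{H/K}$ and the factor is $M(K)^{\tau(H/K)}$.

The decomposition is monoidal, since $\rho$ is the product of the right adjoints of the symmetric monoidal functors $\Phi^K\colon\Sp_H\to\Sp^{BW_HK}$. The identification of each factor preserves the unit, so it is the unique monoidal transformation provided by Lemma \ref{Initial}. Finally, the counit and the projection are both monoidal transformations to the geometric functor $M\mapsto M(H)$, so they agree by the same lemma.
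\end{proof}

\begin{cor}\label{Support}
Let $M\in\Dd_G$, $X\in\Sp_G$, and $K\leq G$.
\begin{enumerate}
\item If $M$ vanishes outside a family $\Ff$, then $\rho M$ is $\Ff$-complete.
\item The counit $T(M_{(K)})\to M_{(K)}$ is an equivalence at every subgroup that does not properly contain a conjugate of $K$.
\item The natural map $X\to\rho((\Phi X)_{(K)})$ is inverted by $\Phi^K$.
\end{enumerate}
\end{cor}

\begin{proof}
In (1), the functor $\map(-,\rho M)\simeq\map(\Phi(-),M)$ inverts $\Ff$-equivalences. Part (2) follows from Proposition \ref{Formula}, and (3) follows from (2) and the triangle identity.
\end{proof}

\begin{theo}[Glasman]\label{Split}
The functor $\Phi\colon\Sp_H\to\Dd_H$ is conservative and preserves totalizations of $\Phi$-split cosimplicial objects.
\end{theo}

\begin{proof}
Conservativity was recalled above. Suppose that $\Phi X^\bullet$ is split. By Construction \ref{Layers} and Corollary \ref{Support}(3), there are natural equivalences
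\[
X_i\simeq\big(\rho((\Phi X)_{(K_i)})\big)_i.
\]
So each layer of $X^\bullet$ is the image of $\Phi X^\bullet$ under a functor, and is split. Since $\Phi$ and totalization are exact, the cosimplicial objects whose totalization is preserved by $\Phi$ are closed under extensions. They include the split ones, and hence $X^\bullet$.
\end{proof}

\section{A model for the \texorpdfstring{$G$}{G}-symmetric monoidal \texorpdfstring{$G$}{G}-category of \texorpdfstring{$G$}{G}-spectra}\label{Section4}

\subsection{The normed Tate comonad}

We first show that comonadicity passes to categories of algebras. The statement is general enough to cover global ring spectra as well.

\begin{lem}\label{Sections}
Let $\Ss$ be a category with a class of marked morphisms, and let $\Phi\colon\Cc\to\Cc'$ be a natural transformation of functors $\Ss\to\Cat$. Assume the following.
\begin{enumerate}
\item[(a)] The categories $\Cc(s)$ and $\Cc'(s)$ are complete, and transport along marked morphisms preserves limits.
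\item[(b)] Each $\Phi_s$ has a right adjoint $\rho_s$, and the mates exhibit these as commuting with transport along marked morphisms.
\item[(c)] Each $\Phi_s$ is conservative and preserves totalizations of $\Phi_s$-split objects.
\end{enumerate}
Then the $\rho_s$ assemble into a right adjoint $\rho$ of the unstraightening of $\Phi$, relative to $\Ss$, which preserves cocartesian edges over marked morphisms.

Let $\Qq\to\Ss$ be a functor, and fix a class of morphisms of $\Qq$ lying over marked morphisms. Let $\Gamma(\Cc)$ be the category of functors over $\Ss$ from $\Qq$ to the unstraightening of $\Cc$ that send this class to cocartesian edges. Then $\Gamma(\Cc)$ has limits, computed objectwise, and $\Phi\colon\Gamma(\Cc)\rightleftarrows\Gamma(\Cc')\colon\rho$ is a comonadic adjunction.
\end{lem}

\begin{proof}
Write $\alpha_\sharp$ for transport along $\alpha\colon s\to s'$, and $\Map_\alpha$ for the space of maps over $\alpha$. We have
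\[
\Map_\alpha(\Phi c,d)\simeq\Map(\Phi\alpha_\sharp c,d)\simeq\Map(\alpha_\sharp c,\rho_{s'}d)\simeq\Map_\alpha(c,\rho_{s'}d).
\]
This gives the relative right adjoint, compare \cite[Proposition 7.3.2.6]{HA}. It preserves cocartesian edges over marked morphisms by (b), so postcomposition gives an adjunction on $\Gamma$.

Since $\Map_\alpha(c,-)\simeq\Map(\alpha_\sharp c,-)$, a limit in a fiber is a relative limit. Hence functors over $\Ss$ have objectwise limits, and $\Gamma(\Cc)$ is closed under them by (a). Equivalences are also detected objectwise, and a $\Phi$-split cosimplicial object is $\Phi$-split at each object of $\Qq$. By (c), the hypotheses of the Barr--Beck--Lurie theorem \cite[Theorem 4.7.3.5]{HA} hold.
\end{proof}

\begin{cons}\label{LaxT}
By Section \ref{Section3}, Lemma \ref{Sections} applies to $\Phi\colon\PSp\to\PD$, with the backward maps of $\Span(\FinG)$ marked. So $\Phi\dashv\rho$ is an adjunction in the $2$-category of $G$-operads. It makes $T=\Phi\rho$ a coalgebra in the monoidal category of lax $G$-symmetric monoidal endofunctors of $\PD$ \cite{RV}. By postcomposition, $T$ acts as a comonad on each category $\Alg_\Qq(\PD)$, and this is the comonad of the induced adjunction on algebras.
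\end{cons}

\subsection{The universal property}

\begin{defi}
A lax $G$-symmetric monoidal functor $F\colon\PD\to\PD$ is \emph{admissible} if each $F_H\colon\Dd_H\to\Dd_H$ is exact and preserves $\Jj$. These functors span a full monoidal subcategory $\End^{\mathrm{ad}}(\PD)$ of the lax $G$-symmetric monoidal endofunctors.
\end{defi}

The functor $T$ is admissible, since it commutes with induction. If $F$ is admissible, then $M\mapsto(FM)(H)$ is a geometric functor on $\Dd_H$.

\begin{lem}\label{NormGeom}
Let $f\colon G/H\to G/H'$ be a map of orbits. If $E$ is a geometric functor on $\Dd_{H'}$, then $E\circ f_\otimes$ is geometric.
\end{lem}

\begin{proof}
We may assume that $H\leq H'$. The functor $E f_\otimes$ is the sum of the functors $M\mapsto E((f_\otimes M)_{(K')})$ over the conjugacy classes of $K'\leq H'$. If $K'$ is not normal, every object supported on its class is induced from $N_{H'}(K')$, so this summand vanishes.

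Suppose that $K'$ is normal, and use the notation of (\ref{EqNormal}). The summand is the composite
\[
\Dd_H\xrightarrow{M\mapsto M(K)}\Sp^{BQ}\xrightarrow{N_Q^{Q'}}\Sp^{BQ'}\hookrightarrow\Dd_{H'}\xrightarrow{E}\BigSp.
\]
The first and third functors are exact and preserve $\Jj$, by the formula for induction. Now apply Lemma \ref{TensorInd}.
\end{proof}

\begin{prop}\label{TInitial}
The functor $T$ is an initial object of $\End^{\mathrm{ad}}(\PD)$.
\end{prop}

\begin{proof}
By Theorem \ref{Input}(3), lax $G$-symmetric monoidal endofunctors of $\PD$ form a full subcategory of $\Alg_{\Lambda\PD}(\BigSp)$. We describe the latter by Day convolution.

The map $\Lambda\PD\to\Oo_G^\amalg$ is a base change of $\PD\to\Span(\FinG)$, so it is a cocartesian fibration of operads. Its fiber over $G/H$ is the symmetric monoidal category $\Dd_H$, and transport along a map $f$ of orbits is $f_\otimes$. By \cite[Construction 2.2.6.7, Remark 2.2.6.8, Proposition 2.2.6.16]{HA}, there is a cocartesian fibration of operads $\Yy\to\Oo_G^\amalg$ whose sections are the $\Lambda\PD$-algebras in $\BigSp$. Its fiber over $G/H$ is $\Fun(\Dd_H,\BigSp)$ with Day convolution, and transport along $f$ is left Kan extension along $f_\otimes$.

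For every operad $\mathcal Z$ we have $\Alg_{\Oo_G^\amalg}(\mathcal Z)\simeq\Fun(\Oo_G,\CAlg(\mathcal Z))$ \cite[Theorem 2.4.3.18]{HA}. Applying this to $\Yy\to\Oo_G^\amalg$ identifies $\Alg_{\Lambda\PD}(\BigSp)$ with the category of sections of
\[
\CAlg(\Yy)\to\CAlg(\Oo_G^\amalg)\simeq\Oo_G.
\]
This is a cocartesian fibration. Its fiber over $G/H$ is the category of lax functors $\Dd_H\to\BigSp$. Transport along $f$ is induced by the symmetric monoidal left Kan extension functor, so it has a right adjoint, given on underlying functors by precomposition with $f_\otimes$. The section corresponding to an endofunctor $F$ has value $F(-)(H)$ at $G/H$.

Now let $F$ be admissible. By the end formula for natural transformations \cite[Proposition 5.1]{GHN}, the space $\Map(T,F)$ is a limit over the twisted arrow category of $\Oo_G$. The term at $f\colon G/H\to G/H'$ is the space of monoidal transformations
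\[
T(-)(H)\to F(f_\otimes-)(H').
\]
The target is geometric by Lemma \ref{NormGeom}, so this space is contractible by Lemma \ref{Initial}. Hence $\Map(T,F)$ is contractible.
\end{proof}

\begin{theo}\label{SMModel}
The initial object $T$ of $\End^{\mathrm{ad}}(\PD)$ has a contractible space of comonad structures. For every $G$-operad $\Qq$, the functor $\Phi$ induces an equivalence
\[
\Alg_\Qq(\PSp)\simeq\coAlg_T(\Alg_\Qq(\PD))\simeq\coAlg_T(\Alg_{\Lambda\Qq}(\Sp)).
\]
\end{theo}

\begin{proof}
A terminal object of a monoidal category has a contractible space of algebra structures \cite[Section 3.2.2]{HA}. Apply this to the opposite of $\End^{\mathrm{ad}}(\PD)$. In particular, the comonad structure of Construction \ref{LaxT} is the only one. The equivalences follow from Lemma \ref{Sections} and Theorem \ref{Input}(3).
\end{proof}

\section{A model for normed algebras in \texorpdfstring{$G$}{G}-spectra}\label{Section5}

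We fix an indexing system $\Ii$ and abbreviate $\NAlg_\Ii=\NAlg_\Ii(\PSp)$. By Section \ref{Section4} there is an adjunction
\[
\Phi\colon\NAlg_\Ii\rightleftarrows\Fun(\OI,\CAlg)\colon\rho.
\]
Both functors, the unit and counit, and all limits are computed on underlying objects of $\Sp_G$ and $\Dd_G$.

For a family $\Ff$, let $\OI^\Ff\subseteq\OI$ be the full subcategory of orbits with isotropy in $\Ff$. No orbit outside it maps to an orbit inside it. So right Kan extension from $\OI^\Ff$ is extension by the zero ring.

\subsection{The classification}

\begin{prop}\label{StructureMaps}
Let $A\colon\OI\to\CAlg$ be a diagram, and let $H\leq H'$ be such that $f\colon G/H\to G/H'$ lies in $\Ii$. Let $K'\trianglelefteq H'$ and $K=H\cap K'$. Then $G/K\to G/K'$ lies in $\Ii$, and the component of $TA(H)\to TA(H')$ indexed by $K'$ is
\[
TA(H)\to A(K)^{\tau(H/K)}\to A(K')^{\tau(H'/K')},
\]
the projection followed by the Tate-valued norm of $A(K)\to A(K')$.
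\end{prop}

\begin{proof}
The map $G/K\to G/K'$ is the restriction to one orbit of a pullback of $f$, so it lies in $\Ii$. Let $A_H\in\Dd_H$ be the object underlying $A$. The norm of $TA$ along $f$ is the composite
\[
f_\otimes TA_H\to Tf_\otimes A_H\to TA_{H'}.
\]
Evaluate at $H'$ and project to the factor $K'$. By (\ref{EqNormal}), the first map becomes the value at $A_H$ of a monoidal transformation
\[
(TM)(H)\to(N_Q^{Q'}M(K))^{\tau Q'}.
\]
The target is geometric by Lemma \ref{NormGeom}, so by Lemma \ref{Initial} there is only one such transformation. It is therefore the projection to $M(K)^{\tau Q}$ followed by the Tate diagonal. The second map is obtained by applying $(-)^{\tau Q'}$ to the norm $N_Q^{Q'}A(K)\to A(K')$, which is the equivariant extension of $A(K)\to A(K')$.
\end{proof}

\begin{theo}\label{MainTh}
Geometric fixed points induce an equivalence
\[
\NAlg_\Ii(\PSp)\simeq\coAlg_T(\Fun(\OI,\CAlg)).
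\]
Here $(TA)(H)\simeq\prod_{K\trianglelefteq H}A(K)^{\tau(H/K)}$ as rings, only subgroups $K$ of prime power index contribute, and the maps in $TA$ are those of Proposition \ref{StructureMaps}.
\end{theo}

\begin{proof}
Combine Theorem \ref{SMModel}, Theorem \ref{Input}(4), Proposition \ref{Formula}, and Lemma \ref{PrimePower}.
\end{proof}

We can now determine the exact range in which the diagram $\Phi R$ alone describes $R$. Call a diagram $A$ \emph{Tate-acyclic} if $A(K)^{t(H/K)}=0$ whenever $K\trianglelefteq H$ has prime index.

\begin{cor}\label{Acyclic}
The following statements hold.
\begin{enumerate}
\item The functor $\Phi$ restricts to an equivalence from the normed algebras $R$ with $\Phi R$ Tate-acyclic to the Tate-acyclic diagrams.
\item The map $\Map(S,R)\to\Map(\Phi S,\Phi R)$ is an equivalence for all $S\in\NAlg_\Ii$ if and only if $\Phi R$ is Tate-acyclic.
\item For a subring $k\subseteq\mathbb Q$, the functor $\Phi$ restricts to an equivalence between $k$-local objects if and only if $|G|$ is invertible in $k$.
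\end{enumerate}
\end{cor}

\begin{proof}
Let $K\trianglelefteq H$ be proper, and choose $K<L\leq H$ with $[L:K]$ prime. The Tate-valued norm is a ring map $A(K)^{t(L/K)}\to A(K)^{\tau(H/K)}$, so its target vanishes if its source does. Hence the counit $TA\to A$ is an equivalence if and only if $A$ is Tate-acyclic. Since $\Phi$ is conservative, the triangle identity shows that the unit $R\to\rho\Phi R$ is an equivalence if and only if $\Phi R$ is Tate-acyclic. This proves (1) and (2).

A $G$-spectrum is $k$-local exactly when its geometric fixed points are. If $|G|$ is invertible in $k$, every $k$-local diagram is Tate-acyclic, and (1) applies. Otherwise, choose a prime $p$ dividing $|G|$ that is not invertible in $k$. Let $A(e)=k$ with trivial action, and $A(H)=0$ for $H\neq e$. A coalgebra structure on $A$ would give a ring map $0=A(C_p)\to k^{tC_p}$. This is impossible, since $\pi_0k^{tC_p}=k/p\neq0$.
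\end{proof}

Part (3) with $k=\mathbb Q$ is the equivalence (\ref{EqRational}), see \cite[Lemma 5.8]{Tig}. It also shows that the hypothesis of \cite[Remark 5.10]{Tig} is necessary.

\subsection{Adding one subgroup at a time}

\begin{cons}
Let $\Ff$ be a family. By (\ref{EqNorm}), restrictions and norms in $\PSp$ preserve $\Ff$-equivalences. So for any span $\alpha$ and any $\Ff$-complete $Y$ we have $\Map_\alpha(L_\Ff X,Y)\simeq\Map_\alpha(X,Y)$. The fiberwise completions therefore assemble into a localization over $\Span(\FinG)$, which commutes with restriction. Postcomposition gives a localization
\[
L_\Ff\colon\NAlg_\Ii\to\NAlg_\Ii^\Ff
\]
onto the algebras whose underlying $G$-spectrum is $\Ff$-complete. It is computed on underlying $G$-spectra.
\end{cons}

Fix families $\Ff\subset\Ff'$ that differ by the conjugacy class of $H$, and put $W=W_GH$. Then $H$ is maximal in $\Ff'$, and its proper subgroups lie in $\Ff$. Let $\Aa=\Fun(\OI^\Ff,\CAlg)$ and $\Aa'=\Fun(\OI^{\Ff'},\CAlg)$, and denote the inclusions by
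\[
j\colon\OI^\Ff\to\OI^{\Ff'},\qquad i\colon BW\to\OI^{\Ff'}.
\]
The \emph{latching object} of a diagram $A$ is
\[
\Lat_HA=i^*j_!j^*A\simeq\colim_{G/K\to G/H}A(K)\in\CAlg^{BW}.
\]
The colimit is formed in rings, over the noninvertible maps in $\OI$.

\begin{lem}\label{Collage}
The functor $A\mapsto(j^*A,\Lat_HA\to A(H))$ is an equivalence from $\Aa'$ to the category of pairs consisting of $A_0\in\Aa$ and a map $i^*j_!A_0\to C$ in $\CAlg^{BW}$.
\end{lem}

\begin{proof}
The functor is conservative. Its left adjoint sends a pair to the pushout of $j_!A_0\leftarrow i_!i^*j_!A_0\to i_!C$. The functors $i$ and $j$ are fully faithful, and $j^*i_!$ is constant at the initial diagram. So the unit of this adjunction is an equivalence.
\end{proof}

\begin{theo}\label{Inductive}
There is a pullback square
\[
\begin{tikzcd}
\NAlg_\Ii^{\Ff'}\arrow[r]\arrow[d,"L_\Ff"']&\Fun([2],\CAlg^{BW})\arrow[d,"\mathrm{compose}"]\\
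\NAlg_\Ii^{\Ff}\arrow[r]&\Fun([1],\CAlg^{BW}).
\end{tikzcd}
\]
The top functor sends $S$ to $\Lat_H\Phi S\to\Phi^HS\to\Phi^HL_\Ff S$, and the bottom functor sends $R$ to $\Lat_H\Phi R\to\Phi^HR$.
\end{theo}

\begin{proof}
Let $\Phi'\colon\NAlg_\Ii\to\Aa'$ be $\Phi$ followed by restriction. Its right adjoint $\rho'$ is extension by zero followed by $\rho$, and takes $\Ff'$-complete values by Corollary \ref{Support}(1).

Let $\Bb$ be the category of triples $(R,A,u)$, where $R\in\NAlg_\Ii^\Ff$, $A\in\Aa'$, and $u\colon A\to\Phi'R$ is a map such that $j^*u$ is an equivalence. By Lemma \ref{Collage}, such a map $u$ is the same as a factorization of $\Lat_H\Phi R\to\Phi^HR$. So $\Bb$ is the pullback in the statement. We must show that
\[
\Psi\colon\NAlg_\Ii^{\Ff'}\to\Bb,\qquad S\mapsto(L_\Ff S,\ \Phi'S,\ \Phi'S\to\Phi'L_\Ff S)
\]
is an equivalence. It is conservative, because $\Phi'$ is conservative on $\Ff'$-complete objects. We have
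\[
\Map(\Psi S,(R,A,u))\simeq\Map(S,R)\times_{\Map(\Phi'S,\Phi'R)}\Map(\Phi'S,A).
\]
Hence $\Psi$ has a right adjoint, which sends $(R,A,u)$ to $P=R\times_{\rho'\Phi'R}\rho'A$. It remains to show that the two components $\Phi'P\to A$ and $L_\Ff P\to R$ of the counit are equivalences.

We check this on underlying objects. The fiber $M$ of $u$ is supported on the class of $H$, and the fiber of $P\to R$ is $\rho M$. We obtain a map of fiber sequences
\[
\begin{tikzcd}
\Phi'\rho M\arrow[r]\arrow[d]&\Phi'P\arrow[r]\arrow[d]&\Phi'R\arrow[d,equal]\\
M\arrow[r]&A\arrow[r,"u"]&\Phi'R.
\end{tikzcd}
\]
The left map is the counit of $T$. It is an equivalence by Corollary \ref{Support}(2), since $H$ is maximal in $\Ff'$. So $\Phi'P\simeq A$. As $j^*u$ is an equivalence, $P\to R$ is then an $\Ff$-equivalence.
\end{proof}

\begin{ex}
The category $\NAlg_\Ii^\emptyset$ is trivial, so the first step gives $\NAlg_\Ii^{\{e\}}\simeq\CAlg^{BG}$. Let $G=C_p$ and let $\Ii$ be maximal. The second step says that a normed algebra is a ring $B$ with $C_p$-action and a factorization of the map $B_{hC_p}\to B^{tC_p}$ induced by the Tate-valued norm. Here the orbits are formed in rings. This is a form of Yang's theorem \cite{Yan}.
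\end{ex}

\subsection{Ultracommutative ring spectra}

Let $\UCom$ be the category of ultracommutative global ring spectra for the family of finite groups. Let $\Span(\mathcal G,\Ee,\Oo)$ be the category of spans of connected finite groupoids with full backward leg and faithful forward leg. By \cite[Theorem A]{BDL}, geometric fixed points define a functor
\[
\Phi\colon\UCom\to\Fun(\Span(\mathcal G,\Ee,\Oo),\CAlg),
\]
which is an equivalence on rational objects.

\begin{theo}\label{Global}
This functor is comonadic. Its comonad satisfies
\[
(TA)(BH)\simeq\prod_{K\trianglelefteq H}A(BK)^{\tau(H/K)}.
\]
\end{theo}

\begin{proof}
Let $\Ss$ be the category of spans of finite groupoids with faithful forward leg, and mark the faithful backward maps. By \cite[Theorem B]{LLP}, the category $\UCom$ consists of the sections of $BH\mapsto\Sp_H$ over $\Ss$ that are cocartesian on marked maps. By \cite[Theorem 3.5]{BDL}, geometric fixed points form a natural transformation $\Sp_H\to\Dd_H$ on $\Ss$. By \cite[Proposition 4.6]{BDL}, the corresponding category of sections of the target is $\Fun(\Span(\mathcal G,\Ee,\Oo),\CAlg)$, and the induced functor is $\Phi$.

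This transformation commutes with induction along faithful maps. Indeed, by base change it suffices to check this after evaluating at the whole group, where both sides vanish on objects induced from proper subgroups. So Section \ref{Section3} verifies the hypotheses of Lemma \ref{Sections}. The formula is Proposition \ref{Formula}.
\end{proof}

\section{Normed algebras as Frobenius diagrams}\label{Section6}

\subsection{Frobenius diagrams}

For $M\in\Dd_G$, let $\bT M$ be the summand of $TM$ given by
\[
(\bT M)(H)=\prod_{K\trianglelefteq H,\ [H:K]\text{ prime}}M(K)^{t(H/K)},
\]
and put $T_1M=M\times\bT M$. These are natural summands, with their Weyl group actions, because $(\bT M)(H)$ is the sum of the terms $T(M_{(K)})(H)$ for which $|H|/|K|$ is prime.

For a diagram of rings $A$, the ring $T_1A(H)$ is obtained from $TA(H)$ by inverting an idempotent. In Proposition \ref{StructureMaps}, the index $[H:K]$ divides $[H':K']$. So the composite $TA(H)\to TA(H')\to T_1A(H')$ inverts this idempotent. By the universal property of localization, $T_1$ is an endofunctor of $\Fun(\OI,\CAlg)$ with natural maps $T\to T_1\to\mathrm{id}$.

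\begin{defi}\label{FrobDef}
A \emph{Frobenius diagram} is a diagram $A\colon\OI\to\CAlg$ with a section $s$ of $T_1A\to A$. We denote the category of Frobenius diagrams by $\Frob_\Ii$. The unit of $\Phi\dashv\rho$ gives a section $\Phi R\to T\Phi R\to T_1\Phi R$, and hence a functor
\[
\Phi^\fr\colon\NAlg_\Ii\to\Frob_\Ii.
\]
The same definitions applied to $\Dd_G$ give a category $\Frob^{\mathrm{add}}$ and a functor $\Phi^\fr\colon\Sp_G\to\Frob^{\mathrm{add}}$. An object of any of these categories is \emph{bounded below} if all components of the associated object of $\Dd_G$ are.
\end{defi}

\begin{ex}
Let $G=C_{p^n}$ and let $\Ii$ be maximal. A Frobenius diagram consists of rings $A_m$ with actions of $G/C_{p^m}$ for $0\leq m\leq n$, together with equivariant factorizations $A_{m-1}\to A_m\to A_{m-1}^{tC_p}$ of the Tate-valued norms.
\end{ex}

\begin{lem}\label{FrobAdj}
Both functors $\Phi^\fr$ have right adjoints $\rho^\fr$. The functors that forget the multiplication commute with $\Phi^\fr$, with $\rho^\fr$, and with the counits.
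\end{lem}

\begin{proof}
A section is a $[2]$-shaped diagram $A\to T_1A\to A$ with invertible composite. So the space of maps $(B,t)\to(A,s)$ is the pullback of
\[
\Map(B,A)\xrightarrow{g\mapsto T_1g\circ t}\Map(B,T_1A)\xleftarrow{g\mapsto s\circ g}\Map(B,A).
\]
For $(B,t)=\Phi^\fr R$, the adjunction $\Phi\dashv\rho$ identifies this space with $\Map(R,\rho A\times_{\rho T_1A}\rho A)$. The pullback is formed along $\rho A\to\rho TA\to\rho T_1A$ and $\rho s$. This formula defines $\rho^\fr$ in both settings, and all its ingredients are computed on underlying objects.
\end{proof}

An object of $\Frob^{\mathrm{add}}$ is just a map $s\colon M\to\bT M$. This category is stable and $\Phi^\fr$ is exact. If $N$ is supported on the class of $H$, then the only map $N\to\bT N$ is zero, and the formula above becomes
\begin{equation}\label{EqFrobMap}
\map((N,0),(M,s))\simeq\map_{\Sp^{BW_GH}}\big(N(H),\ \fib(M(H)\to\bT M(H))\big).
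\end{equation}

\subsection{Groups with cyclic Sylow subgroups}

In this subsection we assume that the Sylow subgroups of $G$ are cyclic. We call an object \emph{tame} if it is bounded below or if $|G|$ is square-free.

\begin{lem}\label{Matching}
Let $H\leq G$ and let $X$ be a tame $H$-spectrum. Then the map
\[
\Phi^HL_\Pp X\to(\bT\Phi L_\Pp X)(H)
\]
is an equivalence.
\end{lem}

\begin{proof}
Both sides are exact in $X$, and vanish if $X$ is concentrated at $H$. The layers of $X$ are tame, so we may assume that $X$ is concentrated at a proper subgroup $K$. The target vanishes unless $K$ is normal of prime index. Let $O^p(H)$ be the smallest normal subgroup of $H$ whose quotient is a $p$-group.

Suppose first that $K$ contains no $O^p(H)$. Then the target vanishes. By Dress's theorem \cite{Dre}, the kernels of the marks at $K$ and at $H$ lie in a common maximal ideal of the Burnside ring only if $O^p(K)$ and $O^p(H)$ are conjugate for some $p$. So there is an element $x\in\pi_0^H\Sph$ with mark $1$ at $K$ and mark $0$ at $H$. It acts on $L_\Pp X$ as a $\Pp$-equivalence, hence as an equivalence. It acts as zero on $\Phi^HL_\Pp X$, so the source vanishes too.

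Otherwise $K\supseteq O^p(H)$ for some $p$. The group $H/O^p(H)$ is a quotient of a Sylow subgroup, so it is cyclic. Hence $K$ is normal and $H/K\cong C_{p^m}$ with $m\geq1$.

Let $m=1$, and put $M=\Phi X$. By Corollary \ref{Support}, the unit $X\to\rho M$ is a $\Pp$-equivalence with $\Pp$-complete target, so $L_\Pp X\simeq\rho M$. By the triangle identity, the map in question becomes the projection $(TM)(H)\to(\bT M)(H)$. Both sides are $M(K)^{t(H/K)}$, and the projection is an equivalence.

Let $m\geq2$. Then the target vanishes. Also $|G|$ is not square-free, so $Y=\Phi^KX$ is bounded below. Write $X=\xi Z$ for a $C_{p^m}$-spectrum $Z$, which is concentrated at the trivial subgroup and has underlying spectrum $Y$. For $C_{p^m}$ we have $E\Pp=E(C_{p^m}/C_{p^{m-1}})$. Together with the Adams isomorphism, this gives
\[
\Phi^HL_\Pp X\simeq\Phi^{C_{p^m}}L_\Pp Z\simeq(Z^{C_{p^{m-1}}})^{tC_p}\simeq(Y_{hC_{p^{m-1}}})^{tC_p}.
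\]
The Tate orbit lemma \cite[Lemma I.2.1]{NS} states that $(Y'_{hC_p})^{tC_p}=0$ for every bounded below spectrum $Y'$ with $C_{p^2}$-action. Taking $Y'=Y_{hC_{p^{m-2}}}$ shows that the source vanishes.
\end{proof}

\begin{prop}\label{AddFrob}
The unit and the counit of $\Phi^\fr\colon\Sp_G\rightleftarrows\Frob^{\mathrm{add}}\colon\rho^\fr$ are equivalences on tame objects.
\end{prop}

\begin{proof}
Let $X$ be tame. For the unit, we must show that
\begin{equation}\label{EqFF}
\map(Z,X)\to\map(\Phi^\fr Z,\Phi^\fr X)
\end{equation}
is an equivalence for every $Z$. By Construction \ref{Layers}, we may assume that $Z$ is concentrated at a subgroup $H$. Let $\Ff'$ be the family of subgroups subconjugate to $H$, and let $\Ff$ be obtained by removing the class of $H$. We treat the two ends of the fiber sequence $X'\to X\to L_\Ff X$ separately.

For $L_\Ff X$, the source of (\ref{EqFF}) vanishes because $Z\to0$ is an $\Ff$-equivalence. The restriction of $L_\Ff X$ to $H$ is $L_\Pp$ of the restriction of $X$, so the target vanishes by (\ref{EqFrobMap}) and Lemma \ref{Matching}.

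For $X'$ we have $(\bT\Phi X')(H)=0$. By (\ref{EqFrobMap}), the map (\ref{EqFF}) is then obtained by applying $\map(Z,-)$ to $X'\to\rho((\Phi X')_{(H)})$. This is an $\Ff'$-equivalence by Corollary \ref{Support}, so $\map(Z,-)$ inverts it. This proves the claim about the unit.

For the counit, it now suffices to show that every tame $(M,s)$ is the image of a tame $G$-spectrum. Since $\Phi^\fr$ is exact and fully faithful on tame $G$-spectra, such images are closed under extensions. Choose families $\Ff_i$ as in Construction \ref{Layers}. The value $(\bT M)(H)$ depends only on the values of $M$ at proper subgroups of $H$. So the summands of $M$ supported on the $\Ff_i$ inherit sections, and form a finite filtration of $(M,s)$. Its layers are the objects $(M_{(K_i)},0)$. By Corollary \ref{Support}(2), each of these is the image of the tame $G$-spectrum $(\rho M_{(K_i)})_i$.
\end{proof}

\subsection{Sharpness}

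We return to an arbitrary finite group $G$, and construct Frobenius diagrams that do not come from normed algebras. We use that, for a complex oriented ring $B$ with trivial $Q$-action, $\pi_*B^{\tau Q}$ is obtained from $B^{-*}(BQ)$ by inverting the Euler class of $V_Q\otimes\mathbb C$. This follows from the definition and the Thom isomorphism.

\begin{prop}\label{NonCyclic}
If $G$ has a noncyclic Sylow subgroup, then some bounded below Frobenius diagram is not in the image of $\Phi^\fr$.
\end{prop}

\begin{proof}
Let $H\leq G$ be a noncyclic $p$-subgroup, and let $\Omega$ be its set of maximal subgroups. These are normal of index $p$, there are at least two of them, and $W=W_GH$ permutes them. Let $A$ be the left Kan extension of $\prod_\Omega\Sph\in\CAlg^{BW}$ along $BW\to\OI$. Then $A$ is connective, $A(H)=\prod_\Omega\Sph$, and $A(K)=\Sph$ for all $K<H$.

By adjunction, a section of $T_1A\to A$ is the same as a $W$-equivariant ring map
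\[
\prod_{L\in\Omega}\Sph\to\prod_{L\in\Omega}\Sph^{t(H/L)}.
\]
The space of ring maps out of $\prod_\Omega\Sph$ is discrete, and consists of the decompositions of $1$ into orthogonal idempotents indexed by $\Omega$. The product decomposition of the target is $W$-invariant, so it defines a section $s$.

Suppose that $(A,s)\simeq\Phi^\fr R$. Choose distinct $L,L'\in\Omega$, and put $K=L\cap L'$ and $E=H/K\cong C_p\times C_p$. Let $B\in\CAlg(\Sp_H)$ be obtained by applying $\xi$ to the Borel complete $E$-spectrum of $\Fp$ with trivial action. The unit map $\Phi^KR=\Sph\to\Fp$ is adjoint to a map of commutative algebras $R\to B$ in $\Sp_H$. By naturality of the sections, the idempotent of $\pi_0\Phi^HR$ indexed by $L$ gives an idempotent $\varepsilon$ in $\pi_0\Phi^HB=\pi_0\Fp^{\tau E}$. It maps to $1$ in $(\Phi^LB)^{t(H/L)}$ and to $0$ in $(\Phi^{L'}B)^{t(H/L')}$.

Both of these rings are nonzero. Indeed, $E=L/K\times L'/K$, so $\Phi^LB\simeq\Fp^{tC_p}$ has trivial residual action and has $\Fp$ as a retract, and likewise for $L'$. Hence $\varepsilon\neq0,1$. But modulo nilpotent elements, $\pi_*\Fp^{\tau E}$ is a localization of a polynomial ring over $\Fp$. It therefore has no idempotents other than $0$ and $1$, a contradiction.
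\end{proof}

\begin{prop}\label{Unbounded}
If $G$ has a subgroup $C_{p^2}$, then some Frobenius diagram is not in the image of $\Phi^\fr$.
\end{prop}

\begin{proof}
Let $R$ be the image under $\rho$ of the diagram with value $KU$ at $e$, with trivial action, and zero elsewhere. Then $\Phi^KR\simeq KU^{\tau K}$. Let $\Ff$ be the family of subgroups of trivial or prime order, and let $A$ be the extension by zero of the restriction of $\Phi R$ to $\OI^\Ff$.

For each prime $q$ we have $\pi_0KU^{tC_q}=\mathbb Q_q(\zeta_q)$, so $A(K)$ is rational for all $K\neq e$. If $H\notin\Ff$, its subgroups of prime index are nontrivial, and so $T_1A(H)=0$. Thus $A$ and $T_1A$ are both extended by zero from $\OI^\Ff$, where they agree with $\Phi R$ and $T_1\Phi R$. The section of $\Phi^\fr R$ therefore makes $A$ a Frobenius diagram.

If $A$ came from a normed algebra, its $T$-coalgebra structure would give a ring map
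\[
0=A(C_{p^2})\to KU^{\tau C_{p^2}}.
\]
The ring $\pi_0$ of the target is obtained from $\mathbb Z[[z-1]]/(z^{p^2}-1)$ by inverting $\prod_{0<a<p^2}(1-z^a)$. It maps to $\mathbb Q_p(\zeta_{p^2})$ by $z\mapsto\zeta_{p^2}$, so it is nonzero. This is a contradiction.
\end{proof}

\begin{theo}\label{FrobTh}
Let $G$ be a finite group and let $\Ii$ be an indexing system.
\begin{enumerate}
\item The functor $\Phi^\fr\colon\NAlg_\Ii(\PSp)\to\Frob_\Ii$ is an equivalence if and only if $|G|$ is square-free.
\item It restricts to an equivalence between bounded below objects if and only if every Sylow subgroup of $G$ is cyclic.
\end{enumerate}
\end{theo}

\begin{proof}
Suppose that the Sylow subgroups are cyclic, as they are when $|G|$ is square-free. By Lemma \ref{FrobAdj} and Proposition \ref{AddFrob}, the counit of $\Phi^\fr\dashv\rho^\fr$ is an equivalence on tame Frobenius diagrams. In particular, $\rho^\fr$ preserves tame objects. Since $\Phi^\fr$ is conservative, it is an equivalence on tame objects. This proves that both conditions are sufficient.

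Necessity in (2) is Proposition \ref{NonCyclic}. If $|G|$ is not square-free, then $G$ has a noncyclic Sylow subgroup or a subgroup $C_{p^2}$. So necessity in (1) follows from Propositions \ref{NonCyclic} and \ref{Unbounded}.
\end{proof}

\end{document}
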